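\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\hf}{\tfrac12}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[A converse to the mollifier method]{A converse to the mollifier method for the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
If $\zeta(s)M(s)$ can be made arbitrarily close to $1$ in mean on the segment $[\frac12+iT,\frac12+2iT]$, with $M$ a Dirichlet polynomial of length a power of $T$, then almost all zeros of $\zeta$ lie within $o(1/\log T)$ of the critical line. We prove the converse, in $L_p$ for $1\le p<4/3$, with unconditional two-sided estimates. For mollifiers with real frequencies we obtain an exact result in every $L_p$ norm, $p=\infty$ included: the bound which Littlewood's lemma gives for $\sum_{\beta>1/2}(\beta-\frac12)$ is asymptotically attained. In particular there are, unconditionally, such mollifiers with mean square error below $0.96$.
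\end{abstract}

\maketitle

\section{Introduction}

We let $\rho=\beta+i\gamma$ run over the non-trivial zeros of $\zeta$, counted with multiplicity. For large $T$ we write $L=\log T$ and
$$
\av{f}:=\frac1T\int_T^{2T}f(t)\,dt,\qquad \|f\|_p:=\av{|f|^p}^{1/p}.
$$
A function of $s$ is evaluated at $s=\frac12+it$ when no argument is shown. By a \textit{mollifier of length} $T^\theta$ we mean a member of
$$
\MM(T,\theta):=\Big\{\sum_{n\le T^\theta}\frac{a(n)}{n^{s}}\ :\ a(1)=1,\ |a(n)|\le n\Big\}.
$$
The two quantities to be compared are
$$
d_p(T,\theta):=\min_{M\in\MM(T,\theta)}\|1-\zeta M\|_p,\qquad
\Delta(T):=\frac{2\pi}{T}\sum_{\substack{T<\gamma\le2T\\ \beta>1/2}}\big(\beta-\hf\big).
$$
Selberg's density theorem $N(\sigma,T)\ll T^{1-(\sigma-1/2)/4}\log T$ (\cite{titchmarsh}, Theorem 9.19 (C)) shows that $\Delta(T)\ll1$. By dominated convergence it also shows that $\Delta(T)\to0$ if and only if
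\begin{equation}\tag{H}
\#\big\{\rho:\ T<\gamma\le2T,\ |\beta-\hf|>\eta/L\big\}=o(TL)\quad\text{for every }\eta>0.
\end{equation}
The mollifier method of Bohr and Landau \cite{bohrlandau}, in the form given to it by Littlewood and Selberg, yields $\Delta(T)\le d_1(T,\theta)+o(1)$. Thus good mollifiers imply (H). Whether (H) in turn guarantees good mollifiers has, to our knowledge, remained open. We show that it does.

\begin{theorem}\label{criterion}
Let $1\le p<4/3$. Then {\rm(H)} holds if and only if
$$
\lim_{\theta\to\infty}\ \limsup_{T\to\infty}\ d_p(T,\theta)=0.
$$
\end{theorem}

This is a consequence of the following unconditional estimate.

\begin{theorem}\label{twosided}
Let $1\le p<4/3$, $\theta\ge6$ and $T\ge T_0(\theta)$. Then, with absolute implied constants,
$$
\Delta(T)+\theta^{-1}\ \ll\ d_p(T,\theta)\ \ll\ \big(\Delta(T)+\theta^{-1/10}\big)^{\frac1p-\frac34}.
$$
The upper bound is achieved by a mollifier with $a(n)=\mu(n)$ for all $n\le T$.
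\end{theorem}

The question of how small $\|1-\zeta M\|_2$ can be made is the subject of M. Radziwi\l\l's paper \cite{radziwill}, which is the closest earlier work. He proved the lower bound $\|1-\zeta M\|_2^2\gg1/\theta$, and the left-hand inequality of Theorem \ref{twosided} is a routine combination of his argument with Littlewood's. What is new is the right-hand inequality.

The usual candidate for an upper bound is \textit{Levinson's mollifier}
$$
\sum_{n\le T^\theta}\frac{\mu(n)}{n^s}\Big(1-\frac{\log n}{\theta L}\Big).
$$
J. B. Conrey \cite{conrey} showed that its mean square error tends to $1/\theta$ for $\theta<4/7$, so that one can come arbitrarily close to $7/4$. D. Farmer \cite{farmer} conjectured the same limit for all $\theta$. S. Bettin and S. Gonek \cite{bettingonek} found, however, that this conjecture implies the Riemann hypothesis. The full hypothesis is also what is needed if $[T,2T]$ is replaced by the whole line with the measure $dt/|s|^2$: this is the criterion of Nyman and Beurling \cite{nyman}, \cite{beurling} for real frequencies, and that of L. B\'aez-Duarte \cite{baez} for ordinary Dirichlet polynomials. Theorem \ref{criterion} says that at height $T$, with coefficients free to depend on $T$, a set of zeros of density zero is no obstacle, wherever it lies.

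We first treat real frequencies, where the answer is exact. Let $\QQ(T,\theta)$ be the set of sums
$$
Q(t)=1+\sum_{1\le j\le\theta TL/2\pi}c_j\,q^{-ijt},\qquad q:=e^{2\pi/T}.
$$
These are generalized Dirichlet polynomials, again of length $T^\theta$. Mollifiers with real frequencies are also considered in \cite{radziwill}. Jensen's formula gives $\av{\log|Q|}\ge0$, whence
\begin{equation}\label{jensen}
\|\zeta Q\|_p\ge\exp\av{\log|\zeta Q|}\ge e^{\Delta(T)-o(1)},\qquad(0<p\le\infty).
\end{equation}

\begin{theorem}\label{szego}
There is an absolute constant $C$ such that for $\theta\ge1$ and $T\ge T_0(\theta)$ some $Q\in\QQ(T,\theta)$ satisfies
\begin{equation}\label{supbound}
\max_{T\le t\le2T}|\zeta(\hf+it)Q(t)|\le\exp\big(\Delta(T)+C\theta^{-1/10}\big).
\end{equation}
For fixed $\theta$ this $Q$ also satisfies $\max|Q|=T^{o(1)}$ and
\begin{equation}\label{l2bound}
\|1-\zeta Q\|_2^2\le\exp\big(2\Delta(T)+2C\theta^{-1/10}\big)-1+o(1).
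\end{equation}
\end{theorem}

If the length were unrestricted, the sharpness of (\ref{jensen}) would be Szeg\H{o}'s theorem (\cite{szego}, Chapter XII). The point is that a fixed power of $T$ suffices.

To pass to integers we shall find an ordinary Dirichlet polynomial $M_1$ for which $1-\zeta M_1$ is bounded in $L_{4/3}$ and has no terms with $n\le4T$. We then use the identity
$$
1-\zeta\cdot\big(M_1+(1-\zeta M_1)Q\big)=(1-\zeta M_1)(1-\zeta Q).
$$
All the non-integral frequencies on the left exceed $4T$. At height $T$ such frequencies can be replaced by neighbouring integers.

\section{The Proof}

\subsection{Four technical lemmas}
Parameters such as $\theta$, $U$, $b$, $N$ are fixed while $T\to\infty$, and $T$ is always assumed large in terms of them. Implied constants are absolute unless indicated. We put $x^+=\max(x,0)$ and $\log^\pm x=(\pm\log x)^+$.

Littlewood's lemma (\cite{titchmarsh}, \S9.9, with \S9.4 for the horizontal sides) gives, uniformly for $\frac12\le\sigma\le1$ and $M\in\MM(T,\theta)$,
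\begin{equation}\label{littlewood}
\begin{split}
\av{\log|\zeta(\sigma+it)|}&=\frac{2\pi}T\sum_{T<\gamma\le2T}(\beta-\sigma)^++o(1),\\
\av{\log|M(\sigma+it)|}&\ge-o(1).
\end{split}
\end{equation}
For the second line note that $|M(s)-1|<\frac14$ when $\Re s\ge4$.

Fix a smooth $V:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Mellin inversion and a shift of the contour far to the left give the familiar approximation
\begin{equation}\label{Z}
Z(s):=\sum_n\frac{V(n/T^2)}{n^s}=\zeta(s)+O_N(T^{-N}),\qquad(0\le\sigma\le1,\ T/2\le t\le3T).
\end{equation}

Fix also a smooth $w:\Real\to[0,1]$, supported in $[-1,\frac1{100}]$ and equal to $1$ on $[0,\frac1{200}]$. We define a short mollifier by
$$
M_0(s):=\sum_n\frac{\lambda(n)}{n^s},\qquad\lambda(n):=\mu(n)\,w\Big(\frac{\log n}L\Big).
$$
Fourier inversion applied to $e^{200x}w(x)$ provides a Schwartz function $\psi$ such that
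\begin{equation}\label{damped}
\lambda(n)=\int_\Real\mu(n)\,n^{-(200+iv)/L}\,\psi(v)\,dv.
\end{equation}
This makes $\zeta M_0$, as a Dirichlet series, an average of quotients $\zeta(s)/\zeta(s+u)$. The damped coefficients $\mu(n)n^{-u}$ and these quotients are used in \cite{baez}; superposing them as in (\ref{damped}) is a standard device of sieve theory (\cite{greentao}, Appendix D). Finally put
$$
G(s):=Z(s)M_0(s)=\sum_{n\le T^3}\frac{g(n)}{n^s}.
$$
Then $|g(n)|\le\tau(n)$, where $\tau$ is the divisor function, and $g(n)=\sum_{d|n}\lambda(d)$ for $n\le T^2$. In particular $g(1)=1$, and $g(n)=0$ for $1<n\le T^{1/200}$.

The one deep result we need in this section is the twisted fourth moment of C. P. Hughes and M. P. Young (\cite{hughesyoung}, Theorem 1.1), of which we use the following part. Let $\Phi\ge0$ be a fixed smooth function supported in $[\frac12,4]$. Let $(h,k)=1$, $hk\le T^{2/11-\epsilon}$, and $\alpha_1,\dots,\alpha_4\ll1/L$. Then
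$$
\int\Big(\frac hk\Big)^{-it}\zeta(\hf+\alpha_1+it)\zeta(\hf+\alpha_2+it)\zeta(\hf+\alpha_3-it)\zeta(\hf+\alpha_4-it)\Phi\Big(\frac tT\Big)dt
$$
equals $O_\epsilon(T^{3/4+\epsilon}(hk)^{7/8})$ plus a sum of six terms
\begin{equation}\label{HY}
\frac{B_1(h)B_2(k)}{\sqrt{hk}}\,
\frac{\prod_{i\le2<j}\zeta(1+z_i+z_j)}{\zeta(2+z_1+z_2+z_3+z_4)}
\int\Big(\frac t{2\pi}\Big)^{\frac12\sum_j(z_j-\alpha_j)}\Phi\Big(\frac tT\Big)dt.
\end{equation}
In each term $(z_1,\dots,z_4)$ is, up to signs, a permutation of $(\alpha_1,\dots,\alpha_4)$ which does not depend on $h,k$. The function $B_1$ is multiplicative, with
$$
B_1(p^e)=\frac{\sum_{j\ge0}\sigma_{z_1,z_2}(p^j)\sigma_{z_3,z_4}(p^{j+e})p^{-j}}{\sum_{j\ge0}\sigma_{z_1,z_2}(p^j)\sigma_{z_3,z_4}(p^{j})p^{-j}},
\qquad\sigma_{z,z'}(n):=\sum_{ab=n}a^{-z}b^{-z'},
$$
and $B_2$ is obtained by interchanging $(z_1,z_2)$ with $(z_3,z_4)$. Here, and in the proofs of the next two lemmas, $p$ denotes a prime.

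\begin{lemma}\label{fourth}
There is an absolute constant $A\ge1$ such that for $|\alpha|\le1/L$ and all real $y$
$$
\int_{2T/3}^{3T}\big|\zeta(\hf+\alpha+it)\,M_0(\hf+it+iy/L)\big|^4dt\ll T(1+|y|)^A.
$$
\end{lemma}

\begin{proof}
Take $\Phi=1$ on $[\frac23,3]$. Integrate the product of the four shifted zeta functions against $|M_0(\frac12+it+iy/L)|^4\Phi(t/T)$. We need to bound the result at $(\alpha,\alpha,\bar\alpha,\bar\alpha)$. As it is holomorphic in the shifts, it is enough to bound it on the torus $|\alpha_j|=3^j/L$. There the quotient of zeta values in (\ref{HY}) is $O(L^4)$ and the integral in (\ref{HY}) is $O(T)$.

Let $c(a)$, $a\le T^{1/50}$, be the coefficients of $M_0(s+iy/L)^2$. The error terms total $O(T^{9/10})$. It remains to prove
\begin{equation}\label{S}
\sum_{a,b}\frac{c(a)\overline{c(b)}}{[a,b]}B_1\Big(\frac a{(a,b)}\Big)B_2\Big(\frac b{(a,b)}\Big)\ll\frac{(1+|y|)^A}{L^4}.
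\end{equation}
Since $|z_j|\le81/L$, the denominator of $B_1(p^e)$ is $1+O(p^{-3/4})$. For bounded $p$ it tends to $\sum(j+1)^2p^{-j}$ as $T\to\infty$, so it is bounded away from zero for all $p$. Hence
$$
B_1(p)=p^{-z_3}+p^{-z_4}+O(p^{-1/2}),\qquad B_1(p^2)\ll p^{162/L},
$$
and similarly for $B_2$.

Insert (\ref{damped}) four times, with variables $v_1,\dots,v_4$. Put $x_j=p^{-(200\pm i(v_j+y))/L}$, the plus sign being taken for $j=1,2$. The sum in (\ref{S}) becomes the integral of an Euler product $\prod_pE_p$ against $\psi(v_1)\psi(v_2)\overline{\psi(v_3)\psi(v_4)}$, where $E_p=1+e_p/p+O(p^{-3/2})$ and
$$
e_p=(x_1+x_2)(x_3+x_4)-(x_1+x_2)(p^{-z_3}+p^{-z_4})-(x_3+x_4)(p^{-z_1}+p^{-z_2}).
$$
Every term of $e_p$ is $O(p^{-1/L})$. This gives absolute convergence, uniformly in the $v_j$, and justifies the interchange.

Let $\nu=2+|y|+\sum|v_j|$. For $p\le T^{1/\nu}$ we have $e_p=-4+O(\nu\log p/L)$. By Mertens' estimates these primes contribute a factor $O((\nu/L)^4)$; this is also true if there are none, for then $\nu\gg L$. The primes in $(T^{1/\nu},T]$ contribute $O(\nu^{O(1)})$, and those above $T$ contribute $O(1)$. The rapid decay of $\psi$ now gives (\ref{S}).
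\end{proof}

In the next lemma we truncate the inverse of $\zeta M_0$ rather than that of $\zeta$, in order to lose no power of $L$. The exponent $4/3$ arises as in Ingham's density theorem (\cite{titchmarsh}, \S9.19).

\begin{lemma}\label{gap}
Let $r$ be the Dirichlet inverse of $g$, and put
$$
R(s):=\sum_{n\le4T}\frac{r(n)}{n^s},\qquad M_1:=M_0R,\qquad H:=1-ZM_1.
$$
The coefficients of $M_1$ and $H$ are $O_\epsilon(n^\epsilon)$. Those of $M_1$ equal $\mu(n)$ for $n\le4T$, and those of $H$ vanish unless $4T<n\le T^4$. Moreover $\|H\|_{4/3}\ll1$.
\end{lemma}

\begin{proof}
Let $g_0$ agree with $g$ except that $g_0(1)=0$. Since $g_0$ is supported on $n>T^{1/200}$, for $n\le4T$ we have
$$
r(n)=\sum_{0\le k\le200}(-1)^kg_0^{*k}(n).
$$
The statements on coefficients follow from this, from $H=1-GR$, and from the identity $\lambda=\mu*g$ on $n\le T^2$.

Let $1\le k\le200$, and let $\tau_k$ be the $k$-fold divisor function. By Cauchy's inequality and $\tau_k(mn)\le\tau_k(m)\tau_k(n)$,
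$$
\sum_{n\le4T}\frac{g_0^{*k}(n)^2}n\le\Big(\sum_{n\le4T}\frac{\tau_k(n)g(n)^2}n\Big)^k.
$$
With $u=(200+iv)/L$, formula (\ref{damped}) gives $g(n)=\int\psi(v)\prod_{p|n}(1-p^{-u})\,dv$ for $n\le4T$. By Cauchy's inequality again, the sum in parentheses is
$$
\ll\int|\psi(v)|\exp\Big(O\Big(\sum_{p\le4T}\frac{|1-p^{-u}|^2}p\Big)\Big)dv.
$$
Since $|1-p^{-u}|\le\min(2,|u|\log p)$, the sum over $p$ is $O(\log(2+|v|))$, and the integral is bounded. Thus $\sum_{n\le4T}r(n)^2/n\ll1$.

The mean value theorem $\int_T^{2T}|\sum a_nn^{-it}|^2dt=\sum|a_n|^2(T+O(n))$ of \cite{mv} now gives $\|R\|_2\ll1$. By Lemma \ref{fourth} and (\ref{Z}) we have $\|G\|_4\ll1$. Hence $\|GR\|_{4/3}\le\|G\|_4\|R\|_2\ll1$.
\end{proof}

We shall twice use a classical fact. \textit{If $f$ is holomorphic on $|z|\le4$, $f(0)\neq0$, and $|f|\le e^a|f(0)|$ there, then $f$ has $O(a)$ zeros $z_j$ in $|z|<3$, and for $|z|\le2$}
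\begin{equation}\label{factor}
\log\Big|\frac{f(z)}{f(0)}\Big|=\sum_j\log|z-z_j|+h(z),\qquad|h(z)|+|\nabla h(z)|\ll a.
\end{equation}
Indeed, the count is Jensen's formula. Dividing $f$ by the Blaschke product of the $z_j$ for the disc $|z|<3$ leaves a zero-free function $f_1$. The harmonic function $a-\log|f_1/f(0)|$ is non-negative and is at most $a$ at the origin, so Harnack's inequality gives (\ref{factor}).

\begin{lemma}\label{doubling}
There is a measurable function $X\ge0$ on $[T,2T]$ with the following two properties. For almost all $t$,
\begin{equation}\label{ratio}
\Big|\frac{\zeta(\frac12+it+z/L)}{\zeta(\frac12+it)}\Big|\le e^{X(t)}(1+|z|)^A
\end{equation}
whenever $|\Re z|\le\frac12$ and $T-1\le t+\Im z/L\le2T+1$. For $U\ge1$ and $T\ge T_0(U)$,
\begin{equation}\label{UI}
\av{(X-U)^+}\ll U^{-1/2}.
\end{equation}
In particular $\av X\ll1$.
\end{lemma}

\begin{proof}
Put $F=\zeta M_0$ and $\ell(t)=\log^-|F(\frac12+it)|$. Let $\Gamma(t)$ be the supremum of
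$$
|\zeta(\hf+it+z/L)M_0(\hf+it)|\,(1+|z|)^{-A}
$$
over the stated range of $z$. Then (\ref{ratio}) holds with $X=\log^+\Gamma+\ell$.

By the sub-mean value property on discs of radius $\frac12$,
$$
\Gamma(t)^4\ll\iint\big|\zeta(\hf+it+(x+iy)/L)M_0(\hf+it)\big|^4\frac{dx\,dy}{(1+|y|)^{4A}},
$$
the integral being over $|x|\le1$, $T-2\le t+y/L\le2T+2$. Integrate in $t$, take $t+y/L$ as a new variable, and apply Lemma \ref{fourth}. This gives $\av{\Gamma^4}\ll1$, so $\log^+\Gamma$ satisfies (\ref{UI}). It remains to show that $\ell$ does.

Fix a smooth $\omega$ supported in $[\frac1{400},4]$ and equal to $1$ on $[\frac1{200},3]$. For complex $z$ write $e^{-zx}\omega(x)=\int k_z(y)e^{-ixy}dy$. Then
$$
k_z(y)\ll(1+|z|)^4\max\big(e^{-\Re z/400},e^{-4\Re z}\big)(1+|y|)^{-4}.
$$
As $G-1$ has terms only in $T^{1/200}<n\le T^3$, we have
$$
G(\hf+it+z/L)-1=\int k_z(y)\big(G(\hf+it+iy/L)-1\big)dy.
$$
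Put $Y(t)=\int|G(\frac12+it+iy/L)-1|(1+|y|)^{-4}dy$. Using Lemma \ref{fourth} for $|y|\le T$, and the trivial bound $G\ll T^2$ for $|y|>T$, we find $\av{Y^2}\ll1$. For fixed $b\ge1$ it follows, with (\ref{Z}), that
\begin{align}
|F(\hf+it+z/L)|&\le e^{O(b)}(1+Y(t)),\qquad(|z-b|\le4b),\label{upper}\\
|F(\hf+it+b/L)-1|&\ll e^{-b/500}Y(t)+T^{-1}.\label{near1}
\end{align}
Let $B(t)=\log^-|F(\frac12+b/L+it)|$. By (\ref{littlewood}) and (\ref{near1}),
$$
\av B\le\av{\log^+|F(\hf+b/L+it)|}+o(1)\ll e^{-b/500}.
$$

Put $D(t)=b+\log(1+Y(t))$, so that $\av{D^2}\ll b^2$. Apply (\ref{factor}) to $f(z)=F(\frac12+it+b(1+z)/L)$ on the segment $z=-1+iy$, $|y|\le1$. By (\ref{upper}) and Minkowski's inequality,
$$
\Big(\int_{-1}^1\ell(t+by/L)^2dy\Big)^{1/2}\ll D(t)+B(t).
$$
We use $(\ell-U)^+\le\ell^2/U$ when $B(t)\le D(t)$, and $(\ell-U)^+\le\ell$ otherwise. This gives
$$
\int_{-1}^1\big(\ell(t+by/L)-U\big)^+dy\ll\frac{D(t)^2}U+B(t).
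$$
The mean of the left-hand side is at least $\av{(\ell-U)^+}$. The latter is therefore $\ll b^2/U+e^{-b/500}$, and we choose $b=500\log2U$.
\end{proof}

The last lemma is a sampling formula. That Dirichlet series can locally imitate arbitrary large frequencies is well known; see for instance \cite{olsensaksman}. We write $\widehat\kappa(\xi)=\int\kappa(u)e^{-i\xi u}du$, and fix a Schwartz function $\kappa$ such that $\widehat\kappa$ is supported in $[-3,3]$ and equals $1$ on $[-2,2]$.

\begin{lemma}\label{sampling}
For real $x\ge4T$ and $s=\frac12+it$ with $T\le t\le2T$,
$$
\sum_{|n-x|\le T^{1/4}}\kappa(n-x)\,n^{-s}=x^{-s}\big(1+O_N(T^{-N})\big).
$$
\end{lemma}

\begin{proof}
By Poisson's formula $\sum_{n\in\mathbb Z}\kappa(n-x)e^{-i\xi(n-x)}=1$ for $|\xi|<2$. Differentiating in $\xi$ we get, for every polynomial $P$,
\begin{equation}\label{poisson}
\sum_{n\in\mathbb Z}\kappa(n-x)e^{-i\xi(n-x)}P(n-x)=P(0).
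\end{equation}
Take $\xi=t/x\le\frac12$ and write $(1+u/x)^{-s}=e^{-i\xi u}\varphi(u)$. Then $\varphi(0)=1$, and $\varphi$ is holomorphic and $O(1)$ in the disc $|u|\le T^{1/2}$. Its Taylor polynomial $P$ of degree $4N$ thus has bounded coefficients, and differs from $\varphi$ by $O(T^{-N})$ for $|u|\le T^{1/4}$. Insert this $P$ in (\ref{poisson}). The terms with $|n-x|>T^{1/4}$ are negligible by the decay of $\kappa$.
\end{proof}

\subsection{The proof of Theorem \ref{szego}}
Let $f(t)=|\zeta(\frac12+it)|$ and $K=16A^2\theta^{4/5}$, and let $\delta(x)$ be the distance from $x$ to $T\mathbb Z$. As in Szeg\H{o}'s proof we regularize the weight and then factor it. The regularization is a maximal function of the kind introduced by Peetre \cite{peetre}:
$$
f^*(t):=\max_{T\le t'\le2T}f(t')\exp\big(-\sqrt{KL\,\delta(t-t')}\,\big),\qquad(t\in\Real).
$$
This function is continuous and $T$-periodic, and $f^*\ge f$ on $[T,2T]$.

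We first bound $f^*$ from below. Moving the line of integration to $\sigma=2$ we find, for $T\le t\le2T$,
$$
\int_\Real\zeta(\hf+it+iv)e^{-v^2/100}dv=10\sqrt\pi\sum_{n\ge1}n^{-1/2-it}e^{-25\log^2n}+o(1).
$$
The right-hand side has modulus greater than $1$, and the range $|v|>10\sqrt L$ contributes $o(1)$ to the left. So every subinterval of $[T,2T]$ of length $20\sqrt L$ contains a point where $f\gg1$. Therefore
\begin{equation}\label{floor}
f^*(t)\gg\exp\big(-\sqrt{20K}\,L^{3/4}\big)=T^{-o(1)}.
\end{equation}

Next we show that
\begin{equation}\label{logmean}
\av{\log f^*}\le\Delta(T)+O(\theta^{-1/10}).
\end{equation}
Put $y_0=K^{-1/2}\le\frac14$ and $U=\frac12K^{1/4}\ge1$. By (\ref{ratio}) we always have $\log(f^*/f)\le X+O(L)$. Hence the points within $L^3$ of $T$ or $2T$ contribute at most $\av{(X-U)^+}+o(1)$ to $\av{\log(f^*/f)}$.

Let $t$ be any other point of $[T,2T]$. If $\delta(t-t')<|t-t'|$ then $\delta(t-t')\ge L^3$, and by (\ref{floor}) such a $t'$ does not give the maximum. Thus for some $t'=t+y/L$ in $[T,2T]$,
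$$
\log\frac{f^*(t)}{f(t)}=\log\frac{f(t+y/L)}{f(t)}-\sqrt{K|y|}.
$$
If $|y|\ge y_0$ this is at most $X(t)-U$, by (\ref{ratio}) and the inequality $A\log(1+|y|)\le A\sqrt{|y|}\le\frac12\sqrt{K|y|}$. If $|y|<y_0$ we apply (\ref{factor}) to $z\mapsto\zeta(\frac12+it+z/8L)$ with $a=X(t)+A$, and compare the points $z=8iy$ and $z=0$. In either case
$$
\log\frac{f^*(t)}{f(t)}\le(X(t)-U)^++\sum_{|\gamma-t|\le1/L}\log\Big(1+\frac{y_0}{L|t-\gamma|}\Big)+O\big(y_0(X(t)+1)\big).
$$
Only $O(TL)$ zeros occur in these sums, and each contributes $O(y_0^{1/2}/L)$ to the integral over $t$. Lemma \ref{doubling} now gives
$$
\av{\log(f^*/f)}\ll U^{-1/2}+y_0^{1/2}\ll K^{-1/8}\ll\theta^{-1/10}.
$$
Together with (\ref{littlewood}) this proves (\ref{logmean}).

We now smooth $(f^*)^{-2}$. Let
$$
k(y)=c\prod_{j\ge1}\Big(\frac{\sin a_jy}{a_jy}\Big)^2,\qquad a_j=\tfrac16j^{-3/2},
$$
with $c$ chosen so that $\int k=1$. Since $2\sum a_j<1$, the transform $\widehat k$ is supported in $[-1,1]$. Counting the factors with $a_j|y|\ge2$ shows that $0\le k(y)\ll\exp(-c'|y|^{2/3})$ for some $c'>0$. The function
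$$
W(t):=\int_\Real k(y)\,f^*\Big(t+\frac y{\theta L}\Big)^{-2}dy
$$
is thus a strictly positive trigonometric polynomial of period $T$ and degree at most $\theta TL/2\pi$. For $T\le t\le2T$ and real $x$, the definition of $f^*$ gives $f(t)\le f^*(t+x)\exp\sqrt{KL|x|}$. Hence
\begin{equation}\label{fW}
f(t)^2W(t)\le\int k(y)\exp\big(2\sqrt{K|y|/\theta}\,\big)dy=1+O(\theta^{-1/10}).
\end{equation}

By the Fej\'er--Riesz theorem (\cite{szego}, \S1.2) we can write $W(t)=|P(q^{-it})|^2$, where $P$ is a polynomial of the same degree with no zeros in the closed unit disc. By the mean value property and the concavity of the logarithm,
$$
\log|P(0)|=\hf\av{\log W}\ge-\av{\log f^*}.
$$
Put $Q(t)=P(q^{-it})/P(0)$. Then $Q\in\QQ(T,\theta)$, and (\ref{supbound}) follows from (\ref{logmean}) and (\ref{fW}). From (\ref{floor}) and (\ref{logmean}) we also get $\max|Q|=T^{o(1)}$.

To obtain (\ref{l2bound}) it is now enough to show that $\av{\zeta Q}=1+o(1)$. Let $\Omega$ be smooth, supported in $[T,2T]$, and equal to $1$ on $[T+\sqrt T,2T-\sqrt T]$, with $\Omega^{(j)}\ll_jT^{-j/2}$ for $j\ge0$. Since $\zeta Q$ is bounded, $\av{\zeta Q}=\av{ZQ\Omega}+o(1)$. The terms of $Z$ with $n\ge2$ produce only exponentials $e^{-i\xi t}$ with $\xi\ge\log2$, and repeated integration by parts shows that they contribute $o(1)$. The term $n=1$ gives $\av{Q\Omega}=\av Q+O(T^{-1/2+o(1)})=1+o(1)$. This proves Theorem \ref{szego}.

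\subsection{The proof of Theorems \ref{criterion} and \ref{twosided}}
Since (H) is equivalent to $\Delta(T)\to0$, only Theorem \ref{twosided} requires proof.

We begin with the upper bound. Let $M_1$ and $H(s)=\sum h(l)l^{-s}$ be as in Lemma \ref{gap}. Let $Q=\sum_{j\ge0}c_jq^{-ijt}$ be given by Theorem \ref{szego}, with $\theta-5\ge\theta/6$ in place of $\theta$. For $s=\frac12+it$ we have
$$
H(s)Q(t)=\sum_{l,j}h(l)\,c_j\,q^{j/2}\,(lq^j)^{-s},\qquad4T<lq^j\le T^{\theta-1}.
$$
Accordingly we define $M_2(s)=\sum a_2(n)n^{-s}$ by
$$
a_2(n):=\sum_{\substack{l,j\\|n-lq^j|\le T^{1/4}}}h(l)\,c_j\,q^{j/2}\,\kappa(n-lq^j).
$$
These coefficients vanish unless $3T<n\le T^\theta$. In the sum we have $q^j\le n/T$ and $|h(l)|\le T^{o(1)}$. For each $j$ we have $\sum_l|\kappa(n-lq^j)|\ll1$, because $q^j\ge1$. Cauchy's inequality and Parseval's identity give $\sum|c_j|\le T^{1/2+o(1)}$. Hence $|a_2(n)|\le n^{1/2}T^{o(1)}$.

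It follows that $M:=M_1+M_2$ belongs to $\MM(T,\theta)$, and that its coefficients are $\mu(n)$ for $n\le3T$. By Lemma \ref{sampling}, $M_2=HQ+O_N(T^{-N})$ for $T\le t\le2T$. With (\ref{Z}) we obtain in this range
$$
1-\zeta M=H\,(1-\zeta Q)+O(T^{-1}).
$$
Define $m\ge4$ by $\frac1m=\frac1p-\frac34$. Since $\Delta(T)\ll1$, (\ref{supbound}) shows that $1-\zeta Q$ is bounded. H\"older's inequality, Lemma \ref{gap} and (\ref{l2bound}) then give
$$
\|H(1-\zeta Q)\|_p\le\|H\|_{4/3}\|1-\zeta Q\|_m\ll\|1-\zeta Q\|_2^{2/m}\ll\big(\Delta(T)+\theta^{-1/10}\big)^{1/m},
$$
as required.

For the lower bound we may take $p=1$. Let $M\in\MM(T,\theta)$ be arbitrary. From (\ref{littlewood}) and $\log|z|\le|1-z|$ we get
\begin{equation}\label{low1}
\Delta(T)\le\|1-\zeta M\|_1+o(1).
\end{equation}
We now argue as in \cite{radziwill}. Selberg's work provides a set of $\gg TL$ zeros on the critical line whose ordinates lie in $[T,2T]$ and are spaced $\gg1/L$ apart (\cite{radziwill}, Lemma 5). Discard those within $\sqrt T$ of an endpoint. The Dirichlet polynomial $E=1-ZM$ has length at most $e^\Lambda$, where $\Lambda=(\theta+3)L$. At each remaining zero we therefore have
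$$
1+o(1)=E(\hf+i\gamma)=\int_\Real E(\hf+it)\,\Lambda\,\kappa(\Lambda(t-\gamma))\,dt.
$$
As $E$ is bounded by a power of $T$, the integral may be restricted to $[T,2T]$ with error $o(1)$. The spacing gives $\sum_\gamma|\kappa(\Lambda(t-\gamma))|\ll1$. Summing over these zeros we find $TL\ll\Lambda T\|E\|_1$, and so $\|1-\zeta M\|_1\gg1/\theta$ by (\ref{Z}). Together with (\ref{low1}) this completes the proof.

\section{A corollary and an unconditional numerical bound}

Statement (H) holds if almost all zeros lie on the critical line, so by Theorem \ref{criterion} that conjecture already implies the existence of arbitrarily good mollifiers in $L_1$. With real frequencies the criterion holds in stronger norms, as one sees from Theorem \ref{szego}, (\ref{jensen}), and the inequality $\log|z|\le|1-z|$.

\begin{corollary}
Each of the following is equivalent to {\rm(H)}.

{\rm(i)} For every $\epsilon>0$ there is a $\theta$ such that, for all large $T$, some $Q\in\QQ(T,\theta)$ has $\|1-\zeta Q\|_2<\epsilon$.

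{\rm(ii)} For every $\epsilon>0$ there is a $\theta$ such that, for all large $T$, some $Q\in\QQ(T,\theta)$ has $|\zeta(\frac12+it)Q(t)|<1+\epsilon$ throughout $[T,2T]$.
\end{corollary}

The converse also turns information on zeros obtained by other means into better mollifiers. L. Alp\"oge and R. Furman (\cite{alpogefurman}, Theorem A) have recently shown, without mollifiers, that a proportion at least $\frac23-o(1)$ of the zeros with $T<\gamma\le2T$ lie on the critical line. Conrey's mean square error $7/4$ by itself corresponds to $\Delta(T)\le\frac12\log\frac{11}4+o(1)=0.505\ldots+o(1)$. Combining the two theorems gives the following.

\begin{proposition}
For all large $T$ we have $\Delta(T)<0.335$. Consequently there is an absolute constant $\theta$ such that, for all large $T$, some $Q\in\QQ(T,\theta)$ satisfies
$$
\max_{T\le t\le2T}|\zeta(\hf+it)Q(t)|<1.4,\qquad\frac1T\int_T^{2T}|1-\zeta(\hf+it)Q(t)|^2dt<0.96.
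$$
\end{proposition}

\begin{proof}
Fix $x>0$, $0<\vartheta<4/7$, and a real polynomial $P$ with $P(0)=0$, $P(1)=1$ and $|P|\le\frac32$ on $[0,1]$. Put $\sigma=\frac12+x/L$ and
$$
M(s)=\sum_{n\le T^\vartheta}\frac{\mu(n)n^{x/L}}{n^s}P\Big(1-\frac{\log n}{\vartheta L}\Big).
$$
Conrey's mean value theorem (\cite{conrey}; the formula with general shifts is also displayed, for $\vartheta<\frac12$, in \cite{young}, Lemma 3) states that $\av{|\zeta M(\sigma+it)|^2}$ tends to
$$
c=1+\frac{1-e^{-2x}}{2x\vartheta}\int_0^1\big(P'(u)-x\vartheta P(u)\big)^2du.
$$
By (\ref{littlewood}) and the concavity of the logarithm,
$$
\frac{2\pi}T\sum_{T<\gamma\le2T}(\beta-\sigma)^+\le\hf\log c+o(1).
$$
By \cite{alpogefurman} and the symmetry of the zeros, at most $(\frac16+o(1))TL/2\pi$ of these zeros have $\beta>\frac12$. Since $\beta-\frac12\le x/L+(\beta-\sigma)^+$, we get $\Delta(T)\le x/6+\frac12\log c+o(1)$.

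Now let $P$ approach $\sinh(x\vartheta u)/\sinh(x\vartheta)$ in $C^1[0,1]$, and then let $\vartheta\uparrow4/7$. This yields
$$
\limsup_{T\to\infty}\Delta(T)\le\frac x6+\frac12\log\Big(1+\frac{1-e^{-2x}}{e^{8x/7}-1}\Big).
$$
At $x=1.1$ the right-hand side is $0.3346\ldots$. As $e^{0.335}<1.398$ and $e^{0.67}<1.955$, the remaining assertions follow from Theorem \ref{szego} with $\theta$ large.
\end{proof}

Two restrictions in Theorem \ref{criterion} should be noted. First, our coefficients are only shown to be $O_\epsilon(n^{1/2+\epsilon})$, rather than $O_\epsilon(n^\epsilon)$; this is harmless in Littlewood's lemma. Second, for ordinary Dirichlet polynomials we have not reached $p=2$. The condition $p<4/3$ enters only through Lemma \ref{gap}: a polynomial $M_1$ with the same properties and with $\|H\|_{p_0}\ll1$ would give the criterion for all $p<p_0$.

\end{document}
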